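\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{context}[theorem]{Context}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\lrb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp degree bounds for Zariski Main Theorem\\ and the Multivariate Hensel Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the analytic branches of a projective variety of dimension $r$ and degree $\delta$ are separated by sections of $\cO(m)$ on its normalization as soon as $m\ge\delta^{cr}$, with $c$ an absolute constant. This holds in every characteristic. It gives singly exponential bounds for the Peskine form of Zariski Main Theorem, for the Multivariate Hensel Lemma, and for the Artin--Mazur description of an algebraic power series. We also show that an exponent linear in $r$ is necessary, already for two equations in two unknowns. In particular, a single Hensel polynomial that solves the generic pair of equations of degree $d$ must have degree exponential in $d$.
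\end{abstract}

\noindent{\bf Keywords.} Zariski Main Theorem, Multivariate Hensel Lemma, Normalization, Algebraic power series, Degree bounds

\tableofcontents

\section{Introduction}

Throughout the paper $k$ is an algebraically closed field, $r\ge1$, and $c$ denotes an absolute constant.

Our aim is to measure the cost of Zariski Main Theorem (ZMT). A small example shows what has to be computed. The series $x=t\sqrt{1+t}$ over $\mathbb C$ is a root of $T^2-t^2(1+t)$. Hensel's lemma does not apply to this equation, because two branches cross at the origin. The function $s=x/t-1$ is integral over $\mathbb C[t]$ and takes different values on the two branches. Its equation $T^2+2T-t$ has a simple residual root, and $x=t(1+s)$. With several parameters $t=(t_1,\dots,t_r)$, ZMT says that such a function $s$ still exists. We ask how large its degree has to be.

Alonso, Coquand and Lombardi \cite{ACL} gave a constructive proof of Peskine's form of ZMT \cite{Pe}. Their main goal was an algorithm for the Multivariate Hensel Lemma (MHL), which replaces a Hensel system by a single Hensel polynomial. They observed that elementary elimination does not do this, and their algorithm comes with no degree bound. See also \cite{Co} for \'etale algebras and \cite{ALN} for valued fields. Computing with algebraic power series through the codes of Artin and Mazur \cite{AM,ACH} leads to the same question.

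One can always compute the whole normalization. Chistov \cite{Ch2} removes the singularities of codimension one in polynomial time, and reduces the rest of the normalization to a linear equation over a polynomial ring \cite{Ch1}. For such equations the general degree bounds are doubly exponential in the number of variables, and this is unavoidable \cite{MM}. As far as we know, no singly exponential bound for separating branches was available, and no lower bound was known. We obtain both. Thus ZMT behaves like the Nullstellensatz \cite{Br,Ko1}, and not like ideal membership.

\begin{theorem}[separation of branches]\label{A}
Let $V$ be a reduced equidimensional projective variety of dimension $r$ and degree $\delta\ge2$, with normalization $\widetilde V$. The sections of $\cO_{\widetilde V}(m)$ separate the points of $\widetilde V$ for all
$$m\ge (r+1)\,\delta^{2r}$$
if the characteristic is $0$ or greater than $\delta$, and for all $m\ge(r+1)\delta^{32r}$ in any characteristic.
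\end{theorem}

A \emph{Hensel system} is a family $f_1,\dots,f_n\in k[t,X_1,\dots,X_n]$ that vanishes at the origin and whose Jacobian with respect to $X$ does not. It has a unique solution $x\in k[[t]]^n$ with $x(0)=0$. We write $A_{\lrb f}$ for the local ring of $k[t,X]/(f)$ at the origin. For $n=1$ we speak of a \emph{Hensel polynomial} and of its \emph{root}. An algebraic function has \emph{height at most} $\delta$ if it is a root of a nonzero polynomial of $k[t,T]$ of total degree at most $\delta$.

\begin{theorem}[effective MHL and Artin--Mazur theorem]\label{B}
Let $x=(x_1,\dots,x_n)$ be one of the following.
\begin{enumerate}
\item[(a)] A single algebraic power series of height at most $\delta$, with $\delta\ge2$.
\item[(b)] The solution of a Hensel system $f$ of total degree at most $d$, with $d\ge 2$. Put $\delta=d^n$.
\end{enumerate}
There are a monic Hensel polynomial $H$, with root $s\in k(t,x)$, and $G_0,\dots,G_n\in k[t,T]$, all of total degree at most $\delta^{cr}$, such that
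$$G_0(0,0)\neq0,\qquad x_i=G_i(t,s)/G_0(t,s).$$
In case (b) we have $A_{\lrb f}=A_{\lrb H}$.
\end{theorem}

\begin{theorem}[effective ZMT \`a la Peskine]\label{C}
Let $B=k[t,x_1,\dots,x_n]$ be the quotient of $k[t,X]$ by polynomials of total degree at most $d$, with $d\ge2$. Assume that the origin is an isolated point of the fibre $t=0$ of $\Spec B$. There is $s\in k[t,X]$ with $s(0)\ne0$ such that $s,sx_1,\dots,sx_n$ satisfy in $B$ monic equations over $k[t]$. The polynomial $s$ and these equations have total degree at most $d^{\,cn(n+r)}$.
\end{theorem}

Elimination produces polynomials of degree $d^{O(n)}$, whatever the number $r$ of parameters. The next theorem shows that this is not enough for the MHL.

\begin{theorem}[lower bounds]\label{D}
Let $\ell\ge1$, $q\ge2$, $r=3\ell+1$ and $d=q(\ell+1)^2$. There is a Hensel system of two equations of total degree at most $d$, whose solution $(x_1,x_2)$ has the following properties.
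\begin{enumerate}
\item If $b\in k[[t]]$, $b(0)\neq0$, and $b,bx_1,bx_2$ are integral over $k[t]$, then every monic equation of $b$ over $k[t]$ has total degree at least $q^\ell$.
\item A Hensel polynomial, monic or not, whose root $\psi$ satisfies $x_1,x_2\in k(t,\psi)$ has total degree at least $q^{\ell/2}/(2d)$.
\item The field $k(t,x_1,x_2)$ is the function field of a hypersurface $V\subset\PP^{r+1}$ of degree at most $d^4$ such that $\cO_{\widetilde V}(m)$ does not separate points for $1\le m<q^\ell/(2d^6)$.
\end{enumerate}
\end{theorem}

Letting $q$ grow, we see that the optimal bound in Theorems \ref{A} and \ref{B} is $\delta^{\Theta(r)}$, and that it is $d^{\Theta(r)}$ in Theorem \ref{C} for $n=2$.

\begin{corollary}\label{E}
Let $d\geq 2$. Consider $f_i=X_i+\sum_{|\alpha|\le d}t_{i\alpha}X^\alpha$ $(i=1,2)$ in two unknowns, with indeterminate coefficients $t_{i\alpha}$. The least total degree of a Hensel polynomial whose root generates a field containing the solution lies between $2^{d/2-1}/(d+1)$ and $2^{\,c\,d^2\log d}$.
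\end{corollary}

\noindent\emph{Remark.} The lower bounds come from an explicit and elementary construction. They concern degrees, and say nothing about the length of straight-line programs. The upper bounds are proved in classical mathematics. We do not treat base rings of mixed characteristic.

\medskip
Several tools are borrowed. The inequality of Section \ref{chow} comes from the elimination theory of Nesterenko and Philippon \cite{Ph}; for ideals of Chow equations see also \cite{Ko2}. The tame case of Proposition \ref{eis} is a version with parameters of a theorem of Dwork and Robba \cite{DR}, and the wild case uses Frobenius in the manner of Berlekamp \cite{Be}. Vanishing theorems were applied to the effective Nullstellensatz by Ein and Lazarsfeld \cite{EL}.

\medskip
The paper is organized as follows.

Section \ref{s2} proves a crucial lemma: near a subvariety, the radii of convergence of the local idempotents have a gap.

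Section \ref{s3} uses these gaps to glue the local idempotents, and proves Theorem \ref{A}.

Section \ref{s4} deduces Theorems \ref{B} and \ref{C}.

Section \ref{s5} constructs the Hensel systems of Theorem \ref{D}.

\section{A crucial lemma}\label{s2}

\subsection{Basic tools}

\begin{context}\label{ctx}
In Sections \ref{s2} and \ref{s3}, $A=k[t_0,\dots,t_r]$ and $P=T^N+a_1T^{N-1}+\dots+a_N$, where $N\ge2$, $\gamma\ge1$ and $a_i$ is a form of degree $\gamma i$. The discriminant $\Delta$ of $P$ is assumed nonzero. It has degree $D=\gamma N(N-1)$. We let $\theta$ be the class of $T$ modulo $P$, and $R$ the integral closure of $A$ in $\Frac(A)[\theta]$. This is a finite graded $A$-algebra with $\Delta R\subseteq A[\theta]$. We put $D'=D$ if the characteristic is $0$ or greater than $N$, and $D'=D^{16}$ otherwise.
\end{context}

Let $\kappa\supseteq k$ be algebraically closed and $w\in\kappa^{r+1}$. We denote by $Y_w$ the set of $\kappa$-points of $\Spec R$ above $w$, and by $\nu(w)$ its cardinality. Our goal is the following graded form of Theorem \ref{A}.

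\begin{theorem}\label{graded}
Let $o\in k^{r+1}\setminus\{0\}$ and $m\ge D+rDD'^{\,r-1}$. Every function $Y_o\to k$ is the restriction of an element of $R_m$.
\end{theorem}

Let $W\subseteq\PP^r$ be irreducible. We call $w$ a \emph{generic point} of $W$ if the forms vanishing at $w$ are exactly those vanishing on $W$. The number $\nu(w)$ is then denoted by $\nu(W)$. For $s\in R$, let $\chi_s\in A[T]$ be its characteristic polynomial. Let $u=(u_0,\dots,u_r)$ be indeterminates.

\begin{lemma}\label{fib}\
\begin{enumerate}
\item The roots of $\chi_s(w,T)$ are the values of $s$ on $Y_w$.
\item If $W'\subseteq W$ then $\nu(W')\le\nu(W)$.
\item Map $A$ to $\kappa[[u]]$ by $t\mapsto w+u$. Then $\widehat R_w=R\otimes_A\kappa[[u]]$ is a product of $\nu(w)$ normal local domains.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} The ring $A[s]$ is defined by the minimal polynomial of $s$, which has the same zeros as $\chi_s$. Apply Lying Over.

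\emph{2.} Since $k$ is infinite, some $s$ is injective on $Y_w$. So $\nu(w)$ is the largest number of distinct roots of a polynomial $\chi_s(w,T)$. This cannot increase under specialization.

\emph{3.} The ring $R\otimes_k\kappa$ is normal, and the completed local rings of a normal variety are normal domains \cite[VIII, \S13]{ZS}.
\end{proof}

The \emph{moments} of an element $x$ of $\Frac(\kappa[[u]])[T]/(P(w+u,T))$ are the traces $\Tr(x\theta^j)$ for $0\le j<N$. They determine $x$, and they lie in $\kappa[[u]]$ if $x\in\widehat R_w$.

Valuations are real valued and trivial on $k$. The valuation of a vector or of an ideal is the minimum over its entries or generators. We extend valuations to new indeterminates by the Gauss rule.

\subsection{Radius of convergence of idempotents}

The important point in the next statement is that the degree of $h_W$ does not depend on $W$.

\begin{proposition}\label{eis}
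For each irreducible $W\subseteq\PP^r$ there is a form $h_W$ of degree $D'$, not vanishing on $W$, with the following property. Let $w$ be a generic point of $W$, $e$ an idempotent of $\widehat R_w$, and $\sum m_\alpha u^\alpha$ a moment of $e$. Then each $h_W(w)^{|\alpha|}m_\alpha$ is integral over $k[w]$.
\end{proposition}

\begin{proof}
It is enough to find a form $h$ of degree at most $D'$, since we can multiply it by a power of a linear form. By Lemma \ref{fib} we may take for $\kappa$ the algebraic closure of $k(w)$. The integral closure of $k[w]$ in a finite extension is noetherian and normal. So we may fix a valuation $v$ of $\kappa$, nonnegative on $k[w]$ and discrete on $k(w)$, and prove that $v(m_\alpha)\ge-|\alpha|\,v(h(w))$.

Substitute $u=z\eta$, where $z$ and $\eta=(\eta_0,\dots,\eta_r)$ are indeterminates. Extend $v$ to the algebraic closure $\kappa'$ of $\kappa(\eta)$, and put $Q(z,T)=P(w+z\eta,T)$. The moment becomes $\sum m_iz^i$ with $v(m_i)=\min_{|\alpha|=i}v(m_\alpha)$. Write
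$$\Delta(w+z\eta)=\Delta_\mu z^\mu+\Delta_{\mu+1}z^{\mu+1}+\cdots,\qquad \Delta_\mu\ne0,\quad\mu\le D.$$

\smallskip\noindent\emph{Characteristic $0$ or greater than $N$.}
Choose the form $h$, of degree $D-\mu$, so that $h(w)$ is a nonzero coefficient of the polynomial $\Delta_\mu\in k[w][\eta]$. Then $v(\Delta_\mu)\le v(h(w))$. Embed the valued field $k(w)(\eta)$ in $k'((\pi))$ with $k'$ algebraically closed, and extend this embedding to algebraic closures, compatibly with $v$. The discriminant of $Q(h(w)z,T)$ is $h(w)^\mu\Delta_\mu z^\mu$ times a unit of $k'[[\pi,z]]$. So it is a monomial in $\pi,z$ times a unit.

Since $N!$ is invertible, the Abhyankar--Jung theorem says that a monic polynomial of degree $N$ with such a discriminant splits over $k'[[\pi^{1/N!},z^{1/N!}]]$ (\cite{Ab}, \cite[XIII, \S5]{SGA}). The series $\sum m_ih(w)^iz^i$ is the sum of the $j$-th powers of some of the roots. Hence its coefficients have nonnegative valuation.

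\smallskip\noindent\emph{Characteristic $p\le N$.}
Let $B=\kappa'[[z]][T]/(Q)$ and let $\widetilde B$ be its normalization, so that $z^D\widetilde B\subseteq B$. Let $q$ be the least power of $p$ with $q\ge N(D+1)$. As $N^2\le2D$, we have $q\le3D^2$. Consider
$$M=z^{-D}B/zB\ \subseteq\ M'=z^{-qD}B/zB,\qquad \varphi:M\to M',\quad x\mapsto x^q .$$

We claim that $G=M\cap\varphi(M)$ is the $\kappa'$-span of the idempotents of $\widetilde B$. Suppose that $x$ and $x^q$ lie in $z^{-D}B$. On each branch the $z$-adic order of $x$ is at least $-D/q>-1/N$. So it is nonnegative, the ramification indices being at most $N$. Thus $x$ is a combination of idempotents plus an element $y$ of order at least $1/N$, and $y^q\in z^{D+1}\widetilde B\subseteq zB$. The reverse inclusion is clear. The primitive idempotents are independent in $M$, so $\varphi$ maps $G$ bijectively onto itself.

In the bases $z^i\theta^j$, the matrix of $\varphi$ has entries in $k[w][\eta]$ which are forms in $w$ of degree at most $qD$. It is homogeneous when $z^i\theta^j$ has weight $i+\gamma j$, so its minors are forms too. Since $\dim M\le q$, Cramer's rule gives a basis $g_1,\dots,g_a$ of $G$, with $a\le N$, made of homogeneous vectors over $k[w][\eta]$ of degree at most $2q^2D$. The vectors $\varphi(g_l)$ are independent and have degree at most $3q^3D$. Let $\Lambda$ be a nonzero $a\times a$ minor of their matrix. Choose $h$ so that $h(w)$ is the $p$-th power of a nonzero coefficient of $\Lambda$ with respect to $\eta$. Then
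$$\deg h\le3Npq^3D\le162D^8\le D^{16},\qquad p\,v(\Lambda)\le v(h(w)).$$
All these choices depend only on $W$.

Write $e=\sum_{i\ge-D}e_iz^i$ with $e_i\in\bigoplus_j\kappa'\theta^j$, and assume $e\ne0$. In $M$ we have $e=\sum c_lg_l=\sum c_l^q\varphi(g_l)$. Put $\lambda=\min v(c_l)$. The first expression gives $v(e_i)\ge\lambda$ for $i\le0$. Cramer's rule applied to the second gives $v(\Lambda)+q\lambda\ge\lambda$. Hence $v(e_i)\ge-v(\Lambda)$ for $i\le0$.

Since $e=e^p$, the coordinates of $e_i$ are $k[w][\eta]$-combinations of $p$-th powers of coordinates of the $e_l$ with $pl\le i$. By induction, $v(e_i)\ge-pi\,v(\Lambda)$ for $i\ge1$. The same bound follows for $m_i$, which is a $k[w][\eta]$-combination of coordinates of the $e_l$ with $l\le i$. Finally $m_0$ is a sum of powers of roots of $P(w,T)$, so $v(m_0)\ge0$.
\end{proof}

\subsection{Chow ideals}\label{chow}

Let $W\subset\PP^r$ be irreducible of dimension $a<r$, with Chow form $F_W(U_0,\dots,U_a)$. Substitute $U_l=S_lt$, where the $S_l$ are generic alternating matrices, so that $U_l$ is a generic hyperplane through $t$. The coefficients with respect to the entries of the $S_l$ are forms in $t$ of degree $(a+1)\deg W$. Let $\fc(W)$ be the ideal sheaf they generate. Its zero set is $W$, and for a hypersurface it is the ideal of $W$. We extend $\fc$ multiplicatively to effective cycles, which may have mixed dimension.

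If $h$ is a form not vanishing on $W$, then $W\cdot h$ denotes the intersection cycle. It is $0$ when $W$ is a point.

\begin{lemma}\label{phil}
Let $t$ be a generic point of $\PP^r$ over a valued field, with $v(t)=0$. Let $\deg h\geq1$, and assume that $v(\fc(W))-v(\fc(W\cdot h))\ge\varepsilon>0$ at $t$. Then in some valued extension there is a generic point $w$ of $W$ with
$$v(w)=0,\qquad v(t-w)\ge v(h(w))+\varepsilon/\deg W .$$
\end{lemma}

\begin{proof}
The hyperplanes $U_l=S_lt$, $1\le l\le a$, are generic over $k$. So they cut $W$ in $\deg W$ generic points $w_j$, which we scale so that $v(w_j)=0$. We use the classical product formulas (see \cite{Ph}): for some scalar $\rho$, and up to a constant of $k^\times$,
$$F_W(U_0,U_1,\dots,U_a)=\rho\prod_jU_0(w_j),\qquad F_{W\cdot h}(U_1,\dots,U_a)=\rho^{\deg h}\prod_jh(w_j).$$
Gauss's lemma gives $v(\rho)\ge0$. For $U_0=S_0t$, the valuation of $U_0(w)$ is $\mathrm d(w)=\min_{i,l}v(t_iw_l-t_lw_i)$, the indices now denoting coordinates. Therefore
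$$\varepsilon\le\sum_j\bigl(\mathrm d(w_j)-v(h(w_j))\bigr).$$
So one of these points $w$ has $\mathrm d(w)\ge v(h(w))+\varepsilon/\deg W>0$. After multiplying $w$ by a unit, it agrees with $t$ in a coordinate of valuation $0$. Then $v(t-w)\ge\mathrm d(w)$.
\end{proof}

We now define effective cycles $Z_0,Z_1,\dots$, starting with $Z_0=\dv\Delta$. If $Z_{i-1}\ne0$, choose a component $W_i$ of $Z_{i-1}$ with $\nu(W_i)$ \emph{maximal}, and put
$$h_i=h_{W_i},\qquad Z_i=Z_{i-1}-W_i+W_i\cdot h_i,\qquad \fa_i=\fc(Z_0)+\dots+\fc(Z_i).$$
Each step replaces one component by components of smaller dimension, so the process reaches $0$. We obtain a finite chain of ideal sheaves
$$(\Delta)=\fa_0\subseteq\fa_1\subseteq\dots\subseteq\cO_{\PP^r},$$
whose last term is $\cO_{\PP^r}$. Lemma \ref{fib} gives
\begin{equation}\label{mono}
\nu(W_1)\ge\nu(W_2)\ge\cdots.
\end{equation}
The sum of $D'^{\dim W}\deg W$ over the components of $Z_i$, with multiplicities, does not increase with $i$, by B\'ezout's theorem. Hence
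\begin{equation}\label{gen}
\text{each $\fa_i$ is generated by forms of degree at most } rDD'^{\,r-1}.
\end{equation}

\subsection{Crucial lemma}

\begin{context}\label{ctx2}
Let $o$ be as in Theorem \ref{graded}, and let $\fm$ be its ideal sheaf in $\PP^r$. We fix a smooth irreducible projective variety $X$ and a generically finite surjection $f:X\to\PP^r$ such that:
\begin{itemize}
\item[--] $P$ has $N$ roots $\theta_1,\dots,\theta_N$ in $H^0(X,\cO_X(\gamma))$, where $\cO_X(1)=f^*\cO(1)$;
\item[--] $\fm$ and the $\fa_i$ generate invertible ideals of $\cO_X$, denoted by the same letters;
\item[--] the divisor of $\Delta$ on $X$ has simple normal crossing support.
\end{itemize}
\end{context}

To obtain $X$, blow up the ideals, normalize in a splitting field of $P$, and apply de Jong's theorem \cite[Theorem 4.1]{dJ}. That theorem gives any projective variety a smooth projective alteration on which a given proper closed subset becomes a simple normal crossing divisor.

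Near a point of $X$ we choose a generator of $\cO_X(1)$, so that the $t_l$ and the $\theta_i$ become regular functions. Each $\theta_i$ lifts to a unique root $\theta_i(t+u)\in k(X)[[u]]$ of $P(t+u,T)$. For $\mathbf c=(c_1,\dots,c_N)\in k^N$ and $0\le j<N$ write
$$\sum_ic_i\,\theta_i(t+u)^j=\sum_\alpha c_{j,\alpha}u^\alpha .$$
A change of generator multiplies $c_{j,\alpha}$ by a unit.

The functions $\Delta^{|\alpha|}c_{j,\alpha}$ are regular. Indeed $P_T(t,\theta_i)^2$ divides $\Delta$. Substitute $u=\Delta u'$ and $T=\theta_i+P_T(t,\theta_i)y$ in $P(t+u,T)$, and divide by $P_T(t,\theta_i)^2$. The result has regular coefficients and equals $y$ modulo $(u',y^2)$. So its root $y$ is a series in $u'$ with regular coefficients.

For a valuation $v$ of $k(X)$, we work near its centre and put
$$\lambda_{\mathbf c}(v)=\min\{\lambda\ge0:\ v(c_{j,\alpha})\ge-\lambda|\alpha|\ \text{ for all }j,\alpha\}\ \le\ v(\Delta).$$
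The sets $G(v,\lambda)=\{\mathbf c:\lambda_{\mathbf c}(v)\le\lambda\}$ are subspaces of $k^N$ which increase with $\lambda$. For $i\ge1$ we put
$$G_i(v)=G(v,v(h_i)),\qquad\varepsilon_i(v)=v(\fa_{i-1})-v(\fa_i)\ge0 .$$

\begin{proposition}[crucial lemma]\label{gap}
Assume that $\varepsilon_i(v)>0$. Then $v(\fc(W_i))>0$ and $\dim G_i(v)=\nu(W_i)$. Moreover no $\mathbf c\in k^N$ satisfies
$$0<\lambda_{\mathbf c}(v)-v(h_i)<\varepsilon_i(v)/\deg W_i .$$
\end{proposition}

\begin{proof}
We have $v(\fa_i)=v(\fc(Z_i))$ and $v(\fa_{i-1})\le v(\fc(Z_{i-1}))$. Hence $v(\fc(W_i))-v(\fc(W_i\cdot h_i))\ge\varepsilon_i(v)$, and the first assertion follows. Take $w$ as in Lemma \ref{phil}, in a complete algebraically closed valued field $\Omega$. Since $v(t-w)>v(h_i(w))$, we have $v(h_i(w))=v(h_i)$. It now suffices to prove that $\dim G(v,\lambda)=\nu(W_i)$ whenever $v(h_i)\le\lambda<v(t-w)$.

Let $\cO_\lambda\subset\Omega[[u]]$ be the ring of series $\sum a_\alpha u^\alpha$ with $v(a_\alpha)\ge-\lambda|\alpha|$. For $x\in\{t,w\}$, let $\mathcal G_x$ be the set of elements of $\Frac(\Omega[[u]])[T]/(P(x+u,T))$ that are algebraic over $k$ and have their moments in $\cO_\lambda$. Such elements lie in $\Frac(\cO_\lambda)[T]/(P(x+u,T))$. As $v(t-w)>\lambda$, the substitution $u\mapsto u+(t-w)$ is an automorphism of $\cO_\lambda$. It carries $P(w+u,T)$ to $P(t+u,T)$, so it gives a $k$-linear bijection $\mathcal G_w\to\mathcal G_t$.

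At $t$ the algebra is a product of $N$ fields, and $\mathcal G_t=G(v,\lambda)$. At $w$ it is a product of $\nu(W_i)$ fields by Lemma \ref{fib}. The elements algebraic over $k$ are the $k$-combinations of its primitive idempotents. They all belong to $\mathcal G_w$, by Proposition \ref{eis}.
\end{proof}

\section{Proof of the separation theorem}\label{s3}

\subsection{A vector bundle containing the local idempotents}

For $i\ge1$ let $F_i\subset X$ be the support of $\fa_i/\fa_{i-1}$. It is a union of components of $\dv\Delta$. We write $v_E$ for the valuation of a prime divisor $E$.

\begin{lemma}\label{const}\
\begin{enumerate}
\item For a component $E$ of $F_i$, the space $G_i(v_E)$ depends only on the connected component of $F_i$ containing $E$. We denote it by $G_i(\xi)$, for any point $\xi$ of that connected component.
\item If $i<j$ and $\xi\in F_i\cap F_j$, then $G_j(\xi)\subseteq G_i(\xi)$.
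\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\ne E'$ be components of $\dv\Delta$ that meet. Let $v_s$, $0\le s\le1$, be the monomial valuation with weights $1-s$ and $s$ at the generic point of a component of $E\cap E'$. Thus $v_0=v_E$ and $v_1=v_{E'}$.

For a nonzero regular function $g$, the map $s\mapsto v_s(g)$ is concave and continuous. The maps $v_s(\Delta)$ and $\varepsilon_i(v_s)$ are affine. So $\lambda_{\mathbf c}(v_s)$ is a supremum of continuous convex functions, and it is finite. It is therefore convex and lower semicontinuous, hence continuous on $[0,1]$.

Consider the interval on which $\varepsilon_i(v_s)>0$. By Proposition \ref{gap}, the condition $\lambda_{\mathbf c}(v_s)\le v_s(h_i)$ is both closed and open there. So $G_i(v_s)$ is constant on this interval. The interval contains $[0,1)$ if $E\subseteq F_i$, and $(0,1]$ if $E'\subseteq F_i$. This proves item \emph{1}.

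It also gives, in item \emph{2}, a single valuation $v$ with $\varepsilon_i(v)>0$, $\varepsilon_j(v)>0$, $G_i(\xi)=G_i(v)$ and $G_j(\xi)=G_j(v)$: take $v_E$ or $v_{1/2}$. The two spaces belong to the chain $G(v,\lambda)$. Their dimensions are $\nu(W_i)\ge\nu(W_j)$, by \eqref{mono}.
\end{proof}

Put $F_0=X$ and $G_0(\xi)=k^N$. For $\xi\in X$ define
$$\Phi_\xi=\sum_{i:\ \xi\in F_i}\fa_{i,\xi}\,G_i(\xi)\ \subseteq\ \cO_{X,\xi}^N .$$

\begin{lemma}\label{bundle}
These modules are the stalks of a locally free subsheaf $\Phi\subseteq\cO_X^N$. The sheaves $\Phi_i=\Phi\cap\fa_i^{\oplus N}$ filter $\Phi$. We have $\Phi_0=\fa_0^{\oplus N}$, and $\Phi_i/\Phi_{i-1}$ is a direct summand of $(\fa_i/\fa_{i-1})^{\oplus N}$.
\end{lemma}

\begin{proof}
Fix $\xi$, and remove from $X$ the connected components of the $F_i$ that do not contain $\xi$. Let $\xi'$ be a remaining point. Suppose that $\xi\in F_i$ and $\xi'\notin F_i$, and let $l<i$ be the largest index with $\xi'\in F_l$. Then $\fa_i=\fa_l$ at $\xi'$, and $G_i(\xi)\subseteq G_l(\xi)=G_l(\xi')$. So the sum written for $\xi$ also computes $\Phi_{\xi'}$.

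Choose a basis of $k^N$ adapted to the flag of the $G_i(\xi)$. Near $\xi$ we get $\Phi=\bigoplus_b\fa_{i(b)}\,b$, where $i(b)$ is the largest $i$ with $\xi\in F_i$ and $b\in G_i(\xi)$. Hence $\Phi$ is locally free, and $\Phi_i/\Phi_{i-1}=(\fa_i/\fa_{i-1})\otimes_kG_i$. This is a direct summand, because $G_i$ is constant on each connected component of $F_i$.
\end{proof}

Let $\xi$ be a point of $X$, closed or not. The roots $\theta_i$ define $N$ homomorphisms $R\to\cO_{X,\xi}$, and so a map $R\otimes_A\cO_{X,\xi}\to\cO_{X,\xi}^N$. Their reductions are points of $Y_{t(\xi)}$, and by Lemma \ref{fib}.\emph{1} every point occurs. This partitions $\{1,\dots,N\}$ into $\nu(t(\xi))$ \emph{classes at $\xi$}.

\begin{lemma}\label{class}\
\begin{enumerate}
\item The indicator vector $\mathbf 1_I$ of a class at $\xi$ belongs to $\Phi_\xi$.
\item If $\xi$ is the generic point of a prime divisor $E$ and $f(E)$ is a divisor, then $\Phi_\xi$ lies in the image of $R\otimes_A\cO_{X,\xi}$.
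\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat\cO$ be the completion of $\cO_{X,\xi}$, and map $A$ to $\widehat\cO[[u]]$ by $t\mapsto t+u$. The point of the fibre attached to $I$ gives an idempotent of $R\otimes_A\widehat\cO[[u]]$. The substitutions $\theta\mapsto\theta_i(t+u)$ send this idempotent to $\mathbf 1_I$. Its moments lie in $\widehat\cO[[u]]$. So for $\mathbf c=\mathbf 1_I$ the $c_{j,\alpha}$ lie in $\widehat\cO\cap k(X)=\cO_{X,\xi}$.

Hence $\lambda_{\mathbf 1_I}(v_E)=0$ for all $E$ through $\xi$, and $\mathbf 1_I\in G_i(\xi)$ whenever $\xi\in F_i$. For the largest such $i$ we have $\fa_{i,\xi}=\cO_{X,\xi}$. This proves item \emph{1}. Setting $u=0$ and using faithful flatness, we also see that $\mathbf 1_I$ lies in the image of $R\otimes_A\cO_{X,\xi}$.

In item \emph{2}, the term $\Delta\cO_{X,\xi}^N$ is in the image by Lagrange interpolation. If $E\subseteq F_i$ with $i\ge1$, then $v_E(\fc(W_i))>0$, so $f(E)=W_i$. Thus $G_i(\xi)$ has dimension $\nu(t(\xi))$. It is therefore spanned by the vectors $\mathbf 1_I$.
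\end{proof}

\subsection{A vanishing statement}

Consider the normal projective alterations $g:X'\to X$ whose function fields lie in a fixed algebraic closure of $k(X)$. They form a filtered system. For a coherent sheaf $\cE$ on $X$ put
$$H^j_+(\cE)=\varinjlim\ \mathrm{Ext}^j_{X'}(\mathbf Lg^*\cE,\cO_{X'}).$$
For $\cE$ locally free this is $\varinjlim H^j(X',g^*\cE^\vee)$. We call $\cE$ \emph{good} if $H^j_+(\cE)=0$ for $j<r$. By the long exact sequences, extensions of good sheaves are good, and so is the quotient of a good sheaf by a good subsheaf. Direct summands of good sheaves are good.

A semiample and big line bundle $\mathcal L$ is good. In characteristic $0$ the smooth $X'$ are cofinal, and $H^j(X',g^*\mathcal L^{-1})=0$ for $j<r$ by Kawamata--Viehweg \cite[Theorem 4.3.1]{La}. In characteristic $p$ we use a theorem of Bhatt \cite{Bh}: on a proper variety, the cohomology of the inverse of a semiample and big line bundle is killed by a finite cover in all degrees below the dimension.

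\begin{lemma}\label{good}
Let $\fn=\fm^{D+r}\subset\cO_X$ and $m\ge D+rDD'^{\,r-1}$. Then $\fn\Phi(m+r+1)$ is good.
\end{lemma}

\begin{proof}
By \eqref{gen}, each $\fn\fa_i(m+r)$ is a globally generated line bundle. So $\fn\fa_i(m+r+1)$ is semiample and big. Apply Lemma \ref{bundle}.
\end{proof}

Let $\Tr:f_*\omega_X\to\omega_{\PP^r}$ be the trace map of Grothendieck duality. We identify $\omega_{\PP^r}(r+1)$ with $\cO_{\PP^r}$.

\begin{lemma}\label{tau}
There is $\tau\in H^0(X,\omega_X(r+1))$ with $\Tr\tau=1$ and the following property. If $\cE$ is a vector bundle with $\cE(r+1)$ good, and $\beta\in H^1(X,\cE)$, then $\beta\tau=0$ in $H^1(X,\cE\otimes\omega_X(r+1))$.
\end{lemma}

\begin{proof}
Split the Koszul complex of $t_0,\dots,t_r$ into short exact sequences. The $r$ connecting maps send $1\in H^0(\cO)$ to a generator of $H^r(\PP^r,\cO(-r-1))$. In the limit over $X'$ these maps are injective, because $H_+^{j-1}(\cO_X(j))=0$ for $1\le j\le r$. So the generator has nonzero image in $H^r_+(\cO_X(r+1))$.

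Choose a linear form on this space that takes the value $1$ on the generator. By Serre duality, the induced form on $H^r(X,\cO_X(-r-1))$ is a section $\tau$ of $\omega_X(r+1)$, and $\Tr\tau=1$.

Every $\zeta\in H^{r-1}(X,\cE(r+1)^\vee)$ dies on some $X'$. So does $\beta\zeta\in H^r(X,\cO_X(-r-1))$, and hence $\tau(\beta\zeta)=0$. By Serre duality, $\beta\tau=0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{graded}]
We may assume that $o=(1,0,\dots,0)$ and that the given function is the indicator of a point $y\in Y_o$. In the chart $t_0=1$, choose $e\in R/(t_0-1)$ lifting the idempotent attached to $y$ modulo $\fm^{D+r}$.

Near a point $\xi\in f^{-1}(o)$, the image of $e$ in $\cO_X^N$ is congruent modulo $\fn$ to $\mathbf 1_I$, where $I$ is the class of $y$ at $\xi$. These vectors are locally constant on $f^{-1}(o)$, and they belong to $\Phi$ by Lemma \ref{class}. So they define a global section $\bar e$ of $\Phi/\fn\Phi$.

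Let $\beta\in H^1(X,\fn\Phi(m))$ be the coboundary of $t_0^m\bar e$. Lemmas \ref{good} and \ref{tau} give $\beta\tau=0$. Hence $t_0^m\bar e\,\tau$ lifts to a section
$$\sigma\in H^0\bigl(X,\Phi\otimes\omega_X(m+r+1)\bigr).$$
At the generic point we can write uniquely $\sigma=\sum_{j<N}\theta^j\otimes\sigma_j$, where $\theta^j$ stands for $(\theta_1^j,\dots,\theta_N^j)$. Put $s=\sum_j\Tr(\sigma_j)\,\theta^j$. This is a homogeneous element of degree $m$ of $\Frac(A)[\theta]$.

Let $W$ be a prime divisor of $\PP^r$. The map $f$ is finite over the local ring of $W$. By Lemma \ref{class}.\emph{2}, over that ring $\sigma$ is a sum of products of elements of $R$ by regular sections of twists of $\omega_X$. So $s$ is integral at $W$. As this holds for all $W$, we get $s\in R_m$.

It remains to evaluate $s$ on $Y_o$. Over the local ring of $o$, the coordinates of $\sigma-e\tau$ are sections of $\fn\,\omega_X$. By Lagrange interpolation,
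$$\Delta\cdot(\sigma-e\tau)=\sum_j\theta^j\otimes\rho_j$$
with $\rho_j$ sections of $\fn\,\omega_X$. The map $f$ factors through the blow-up of $o$, whose relative canonical divisor is $r-1$ times the exceptional divisor. Therefore $\Tr\rho_j\in\fm^{D+r-(r-1)}$, and $\Delta\cdot(s-e)\in\fm^{D+1}[\theta]$.

The order of $\Delta$ at $o$ is at most $D$. So $s-e$ has positive value for every extension of the $\fm$-adic valuation. It follows that $\chi_{s-e}(o,T)=T^N$. By Lemma \ref{fib}, $s$ and $e$ agree on $Y_o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A general linear projection maps $V$ finitely and birationally onto a hypersurface $P=0$ of $\PP^{r+1}$, as in Context \ref{ctx}, with $\gamma=1$ and $N=\delta$. Then $\widetilde V=\mathrm{Proj}\,R$ and $D\le\delta^2$. Points with different images in $\PP^r$ are separated by forms. Points with the same image are separated by Theorem \ref{graded}.
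\end{proof}

\section{Hensel polynomials and integral elements}\label{s4}

\subsection{Degrees and denominators}

From now on $A=k[t_1,\dots,t_r]$. We let $L$ be a separable field extension of $k(t)$ of finite degree $N$, $R$ the integral closure of $A$ in $L$, and $y$ a point of $\Spec R$ above the origin, with local ring $R_y$.

The \emph{degree} of an element of $L$ is the maximum of $-v$ on it, where $v$ runs over the extensions of the valuation $-\deg$ of $k(t)$. An element $s\in R$ has degree at most $M$ exactly when the coefficient of $T^{N-i}$ in $\chi_s$ has degree at most $iM$ for all $i$. We say that $s$ \emph{isolates} $y$ if it does not take the value $s(y)$ at any other point above the origin.

An element $x$ of height at most $\delta$ has degree at most $\delta$. If $a$ is the leading coefficient of its irreducible equation, then $\deg a\le\delta$, and $ax$ is an element of $R$ of degree at most $\delta$.

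\begin{lemma}\label{sep}
If $L$ is generated by an element of height at most $\delta$, with $\delta\ge2$, then some $s\in R$ of degree at most $\delta^{49r}$ vanishes at $y$ and isolates $y$.
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. Otherwise let $x$ be the generator, and homogenize the monic equation of $\theta=ax$ with $\gamma=\delta$. Then $D\le\delta^3$, and the bound of Theorem \ref{graded} is at most $(r+1)\delta^{48r}\le\delta^{49r}$.
\end{proof}

\begin{lemma}\label{den}
Let $s\in R$ isolate $y$ and have degree at most $M$, with $M\ge1$. Let $0\ne a\in A$. There is $b\in A[s]$ such that $b(y)\neq0$ and $bx\in R$ for all $x\in R_y\cap a^{-1}R$. It is a polynomial in $t,s$ of weighted degree at most $NM\deg a$, where $s$ has weight $M$.
\end{lemma}

\begin{proof}
After a linear change of coordinates, $a$ is monic in $t_1$ of degree $\deg a$. Let $C_l$ be the components of the divisor of $a$ on $\Spec R$ that do not contain $y$, and $m_l$ their multiplicities. Each $C_l$ is finite over $\Spec k[t_2,\dots,t_r]$, of some degree $d_l$, and $\sum m_ld_l\le N\deg a$.

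The $C_l$ have finitely many points with $t_2=\dots=t_r=0$. At each of them, $t_1\ne0$ or $s\neq s(y)$. So for a general $\lambda\in k$, the function $s'=s+\lambda t_1$ does not take the value $s(y)=s'(y)$ there.

Let $\chi_l$ be the characteristic polynomial of $s'|_{C_l}$ over $k[t_2,\dots,t_r]$. On $C_l$ the function $t_1$ has degree at most $1$, so $s'$ has degree at most $M$. Hence $\chi_l$ has weighted degree at most $d_lM$. Put $b=\prod_l\chi_l(s')^{m_l}$. Then $b(y)\neq0$, and $b$ vanishes to order at least $m_l$ on $C_l$. So $bx$ has no pole along any prime divisor.
\end{proof}

\subsection{Proof of the effective MHL}

Suppose that $L$ is generated by algebraic power series. Such an extension is separable. We have $R\subset k[[t]]$, and we take for $y$ the point defined by this inclusion. The completion of $R_y$ is a domain of dimension $r$ which maps onto $k[[t]]$, so it equals $k[[t]]$. Hence $R_y=L\cap k[[t]]$. The decomposition of the completion of $R$ also gives
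\begin{equation}\label{mult}
\chi_s(0,T)=(T-s(y))\prod_{y'\ne y}(T-s(y'))^{m(y')},\qquad m(y')\ge1,
\end{equation}
where $y'$ runs over the other points above the origin.

\begin{proof}[Proof of Theorem \ref{B}]
Let $L=k(t,x)$. In case (b), the component of $f=0$ through the origin has degree at most $d^n$ by B\'ezout's theorem. So in both cases every $k$-linear combination of the $x_i$ has height at most $\delta$, and a general one generates $L$. In particular $N\le\delta$.

Take $s$ as in Lemma \ref{sep}, put $M=\delta^{49r}$, and let $H=\chi_s$. By \eqref{mult}, $H$ is a Hensel polynomial with root $s$. Its total degree is at most $NM$.

There is a nonzero $a\in A$ of degree at most $n\delta\le\delta^2$ with all $ax_i\in R$. Take $b$ as in Lemma \ref{den}. Let $G_0$ be the polynomial expressing $b\,H_T(s)$ in terms of $t$ and $s$, and put
$$G_i(T)=\Tr_{L/k(t)}\Bigl(bx_i\,\frac{H(T)}{T-s}\Bigr)\in A[T].$$
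Then $G_0(0,0)\neq0$ and $G_i(s)=bx_iH_T(s)=x_iG_0(s)$. The weighted degrees of the $G_i$ are at most $\delta^3M+\delta+\delta M$.

In case (b) these formulas give $A_{\lrb f}\subseteq A_{\lrb H}$ inside $k[[t]]$. Conversely $A_{\lrb f}$ is regular with fraction field $L$, so it contains $s$.
\end{proof}

\noindent\emph{Remark.} Theorem \ref{B} also holds over a perfect field, such as $\mathbb Q$. Normalization then commutes with passage to the algebraic closure. The conditions on $s$ and $b$ are linear conditions on vector spaces defined over the ground field.

\subsection{Proof of the effective ZMT}

\begin{proof}[Proof of Theorem \ref{C}]
Choose $n$ general $k$-linear combinations $g_1,\dots,g_n$ of the equations. The origin is still isolated among the zeros of $g(0,X)$. Let $C=k[t,u_0,X]$ and $u_i=g_i-u_0X_i$, and put $A'=k[t,u_0,\dots,u_n]\subseteq C$.

The determinant of $\partial g/\partial X-u_0\mathrm I_n$ is nonzero. So $A'$ is a polynomial ring in $r+n+1$ variables, and $L=\Frac C$ is finite separable over $\Frac A'$. By B\'ezout's theorem, linear forms in $X$ have height at most $\delta=d^n$ over $A'$.

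The integral closure $R$ of $A'$ in $L$ is contained in $C$. The origin of $\Spec C$ is isolated in its fibre. By ZMT \cite{Pe}, its local ring is a local ring $R_y$ of $R$. Lemmas \ref{sep} and \ref{den} give $b\in R$ with $b(y)\ne0$ and all $bX_i\in R$, of degree at most $M=\delta^{49(r+n+1)+3}$.

The characteristic polynomials of $b$ and of the $bX_i$ have total degree at most $\delta(M+\delta)$. The generators of $A'$ have total degree at most $d$ in $C$, so $b$ has total degree at most $dM$ in $C$. Now set $u_0=0$ and pass to $B$, where all the $u_i$ vanish. Take $s=b|_{u_0=0}$.
\end{proof}

\section{Hensel systems of high complexity}\label{s5}

\subsection{Construction}

The idea is to move a solution by the maps $(x_1,x_2)\mapsto(x_1,\,x_2+\lambda x_1^q)$, exchanging the coordinates after each move. Each move multiplies the order of a pole by $q$. The equations can follow the solution while their degree grows only by $q-1$.

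Let $F(X_1,X_2)$ have degree at most $e$, and let $F^h(X_0,X_1,X_2)$ be its homogenization in degree $e$. With new parameters $a=(a_0,a_1,a_2)$ put
$$F^\sharp=\frac{F^h(a_0X_1,a_1X_1,a_1X_2)-F^h(a_0X_1,a_1X_1,a_2X_1)}{a_1X_2-a_2X_1},\qquad F^*=F-a_1X_1^q\,F^\sharp .$$
The divided difference $F^\sharp$ is a polynomial of degree $e-1$ in $X$ and in $a$. So $F^*$ has degree at most $e+q-1$ in $X$ and at most $e$ in $a$. It equals $F$ for $a=0$.

\begin{lemma}\label{move}
Over a field, let $F(x_1,x_2)=0$ and $a=\rho\cdot(1,x_1,x_2)$ with $a_1\ne0$. Then
$$F^*(x_1,\ x_2+a_1^{e}x_1^q)=0.$$
\end{lemma}

\begin{proof}
For $X_1=x_1$ the numerator of $F^\sharp$ is $a_1^eF(x_1,X_2)$ and its denominator is $a_1(X_2-x_2)$. Hence
$$a_1^{e-1}F^*(x_1,X_2)=(X_2-x_2-a_1^ex_1^q)\,F^\sharp(x_1,X_2).\qedhere$$
\end{proof}

Start from the pair $f^{(0)}=(\varepsilon X_1-1,\,X_2)$, where $\varepsilon$ is a parameter. Put $e_i=1+i(q-1)$. For $1\le i\le\ell$, obtain $f^{(i)}$ by applying $*$ to both members of $f^{(i-1)}$, with $e=e_{i-1}$ and three new parameters $a^{(i)}$. For even $i$, exchange the roles of $X_1$ and $X_2$ in this operation.

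The pair $f=f^{(\ell)}$ has $r=3\ell+1$ parameters. Its degree in $X$ is at most $e_\ell$, and its total degree is at most $1+e_0+\dots+e_\ell\le d$. For $\varepsilon=1$ and $a^{(i)}=0$ it is $(X_1-1,X_2)$. So it is a Hensel system after translating $\varepsilon$ and $X_1$ by $1$.

\begin{lemma}\label{family}
There are $a^{(i)}\in(\tau k[\tau,\varepsilon])^3$ for which $f$ has a zero $x\in k[\tau,\varepsilon^{\pm1}]^2$ with $x|_{\tau=0}=(1/\varepsilon,0)$, one coordinate of $x$ having a pole of order exactly $q^\ell$ along $\varepsilon=0$.
\end{lemma}

\begin{proof}
The pair $f^{(0)}$ has the zero $(1/\varepsilon,0)$. Suppose that $i$ is odd and that $f^{(i-1)}$ has a zero $(x_1,x_2)$, where $x_1$ has a pole of order $q^{i-1}$ and $x_2$ has no larger pole. Put
$$a^{(i)}=\tau\,\varepsilon^{q^{i-1}}(1,x_1,x_2).$$
These are polynomials, and $\varepsilon$ does not divide $a^{(i)}_1$. Lemma \ref{move} gives a zero of $f^{(i)}$ whose second coordinate has a pole of order $q^i$. It agrees with the previous zero for $\tau=0$. The even steps are symmetric.
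\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem \ref{D}]
\emph{1.} We prove that $b$ has degree at least $q^\ell$ in the sense of Section \ref{s4}. This suffices, since a root of a monic equation of total degree $M$ has degree at most $M$.

Substitute the parameters given by Lemma \ref{family}. By uniqueness in Hensel's lemma, the formal solution becomes the zero of that lemma, up to the translation of $X_1$. The series $b$ becomes a unit $\widetilde b$ of $k[[\tau,\varepsilon-1]]$ that is integral over $k[\tau,\varepsilon]$. Its product with an element of $k[\tau,\varepsilon^{\pm1}]$ having a pole of order $q^\ell$ is integral too. Comparing valuations above $\varepsilon=0$, we find that $\widetilde b/\varepsilon^{q^\ell}$ is integral over $k[\tau,\varepsilon]$.

Let $\beta\ne0$ be the restriction of $\widetilde b$ to $\tau=0$. Then $\beta/\varepsilon^{q^\ell}$ is integral over $k[\varepsilon]$, so its norm is a nonzero polynomial. Hence $\beta$ has degree at least $q^\ell$ over $k(\varepsilon)$. On $\tau=0$ all the parameters are affine functions of $\varepsilon$. Specializing $\chi_b$ therefore shows that the degree of $\beta$ is at most that of $b$.

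\smallskip
\emph{2.} Let $H=\sum_{j=0}^NH_j(t)T^j$ be such a Hensel polynomial, of total degree $M$. We may assume that $H$ is irreducible. We work in $L=k(t,\psi)$, so that $N\le M$ and $x_1,x_2\in R_y$. As in \cite[Lemmas 2.5 and 4.10]{ACL}, consider $s=H_1+H_2\psi+\dots+H_N\psi^{N-1}$. Since $s\psi=-H_0$, its characteristic polynomial is
$$T^N-H_1T^{N-1}+H_0H_2T^{N-2}-H_0^2H_3T^{N-3}+\cdots.$$
So $s\in R$ has degree at most $M$, and $\chi_s(0,T)=T^{N-1}(T-H_1(0))$. As $s(y)=H_1(0)\ne0$, formula \eqref{mult} shows that $s$ isolates $y$.

The $x_i$ have height at most $d^2$, so some nonzero $a$ of degree at most $2d^2$ has $ax_1,ax_2\in R$. Lemma \ref{den} gives $b$ as in item \emph{1}, of degree at most $2d^2M^2$. Hence $2d^2M^2\ge q^\ell$.

\smallskip
\emph{3.} Let $L=k(t,x_1,x_2)$, so that $N\le d^2$. As in Lemma \ref{sep}, $L$ is generated by some $\theta\in R$ of degree at most $d^2$. Let $V$ be the projective closure of $\chi_\theta=0$. It has degree at most $d^4$, and its affine part has normalization $\Spec R$. Sections of $\cO_{\widetilde V}(m)$ give elements of $R$ of degree at most $md^2$. If they separate points, a general one vanishing at $y$ isolates $y$. Lemma \ref{den} and the proof of item \emph{1} then give $d^2\cdot md^2\cdot2d^2\ge q^\ell$.
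\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The system has total degree $d+1$ and $r=(d+1)(d+2)$ parameters. So the upper bound follows from Theorem \ref{B}.

For the lower bound take $q=2$ and $\ell=d-1$, so that $e_\ell=d$. After translating $X_1$, the family of Lemma \ref{family} is a specialization of the generic system. The coefficients $t_{i\alpha}$ become polynomials in $\tau,\varepsilon$. They vanish at $(0,1)$ and are affine in $\varepsilon$ on $\tau=0$. The proofs of items \emph{1} and \emph{2} above use only these facts, with heights now bounded by $(d+1)^2$. They give $2(d+1)^2M^2\ge2^{d-1}$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\bibitem{Ab} {\sc S. Abhyankar}. {\em On the ramification of algebraic functions.} Amer. J. Math. {\bf 77} (1955), 575--592.
\bibitem{ACH} {\sc M. E. Alonso, F. J. Castro-Jim\'enez, H. Hauser}. {\em Encoding algebraic power series.} Found. Comput. Math. {\bf 18} (2018), 789--833.
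\bibitem{ACL} {\sc M. E. Alonso, T. Coquand, H. Lombardi}. {\em Revisiting Zariski Main Theorem from a constructive point of view.} J. Algebra {\bf 406} (2014), 46--68; arXiv:1602.00597.
\bibitem{ALN} {\sc M. E. Alonso, H. Lombardi, S. Neuwirth}. {\em Multivariate Hensel Lemma for ultrametric fields.} arXiv:2301.06546.
\bibitem{AM} {\sc M. Artin, B. Mazur}. {\em On periodic points.} Ann. of Math. {\bf 81} (1965), 82--99.
\bibitem{Be} {\sc E. R. Berlekamp}. {\em Factoring polynomials over finite fields.} Bell System Tech. J. {\bf 46} (1967), 1853--1859.
\bibitem{Bh} {\sc B. Bhatt}. {\em Derived splinters in positive characteristic.} Compos. Math. {\bf 148} (2012), 1757--1786.
\bibitem{Br} {\sc W. D. Brownawell}. {\em Bounds for the degrees in the Nullstellensatz.} Ann. of Math. {\bf 126} (1987), 577--591.
\bibitem{Ch1} {\sc A. L. Chistov}. {\em An overview of effective normalization of a nonsingular in codimension one projective algebraic variety.} J. Math. Sci. {\bf 168} (2010), 478--490.
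\bibitem{Ch2} {\sc A. L. Chistov}. {\em Effective construction of a nonsingular in codimension one algebraic variety over a zero-characteristic ground field.} Zap. Nauchn. Sem. POMI {\bf 387} (2011), 167--188.
\bibitem{Co} {\sc T. Coquand}. {\em Local structure of \'etale algebras.} arXiv:2601.04143.
\bibitem{dJ} {\sc A. J. de Jong}. {\em Smoothness, semi-stability and alterations.} Publ. Math. IH\'ES {\bf 83} (1996), 51--93.
\bibitem{DR} {\sc B. Dwork, P. Robba}. {\em On natural radii of $p$-adic convergence.} Trans. Amer. Math. Soc. {\bf 256} (1979), 199--213.
\bibitem{EL} {\sc L. Ein, R. Lazarsfeld}. {\em A geometric effective Nullstellensatz.} Invent. Math. {\bf 137} (1999), 427--448.
\bibitem{SGA} {\sc A. Grothendieck}. {\em Rev\^etements \'etales et groupe fondamental (SGA 1).} Lecture Notes in Math. 224, Springer (1971).
\bibitem{Ko1} {\sc J. Koll\'ar}. {\em Sharp effective Nullstellensatz.} J. Amer. Math. Soc. {\bf 1} (1988), 963--975.
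\bibitem{Ko2} {\sc J. Koll\'ar}. {\em Effective Nullstellensatz for arbitrary ideals.} J. Eur. Math. Soc. {\bf 1} (1999), 313--337.
\bibitem{La} {\sc R. Lazarsfeld}. {\em Positivity in Algebraic Geometry I.} Springer (2004).
\bibitem{MM} {\sc E. W. Mayr, A. R. Meyer}. {\em The complexity of the word problems for commutative semigroups and polynomial ideals.} Adv. Math. {\bf 46} (1982), 305--329.
\bibitem{Pe} {\sc C. Peskine}. {\em Une g\'en\'eralisation du ``main theorem'' de Zariski.} Bull. Sci. Math. {\bf 90} (1966), 119--127.
\bibitem{Ph} {\sc P. Philippon}. {\em Crit\`eres pour l'ind\'ependance alg\'ebrique.} Publ. Math. IH\'ES {\bf 64} (1986), 5--52.
\bibitem{ZS} {\sc O. Zariski, P. Samuel}. {\em Commutative Algebra II.} Van Nostrand (1960).
\end{thebibliography}
\end{document}
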